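\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sh}{\mathsf{h}}

\begin{document}
\title{\textbf{Asymptotically optimal vertex separators of grids and near-optimal spines of tori}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A separator of the grid $\{0,\ldots,m-1\}^d$ is a set of vertices that meets every path between two opposite faces. A spine of the torus $\Z_m^d$ is a set of vertices that meets every non-contractible cycle. We study the least density of such sets when a step may change up to $k$ coordinates by one unit. Put $\eps=\frac km\log\frac{ed}{k}$, and let $k/d\to0$ and $\eps\to0$. We prove that the least density of a separator is $(1+\mathrm{o}(1))\eps$, and that the least vertex expansion of a finite subset of $\Z^d$ whose points are distinct modulo $m$ is $(2+\mathrm{o}(1))\eps$. For spines we obtain the bounds $(1-\mathrm{o}(1))\eps$ and $(3/2+\mathrm{o}(1))\eps$. In the nearest-neighbour case $k=1$, this reduces the factor $\log d$ left open by Alon in a problem of Bollob\'as, Kindler, Leader and O'Donnell to the factor $3/2$. The exact constant for the torus is not determined.
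\end{abstract}

\section{Introduction}

Vertex separators of grids and spines of tori are discrete versions of foams. A \textit{separator} of $\{0,\ldots,m-1\}^d$ is a set of vertices whose removal leaves no path between two opposite faces. A \textit{spine} of $\Z_m^d$ is a set of vertices whose removal leaves no cycle that winds around the torus. In both cases, disjoint lines in one direction and the removal of one hyperplane in each direction show that the least possible density lies between
\begin{equation}\label{eq:trivial}
\frac1m\qquad\text{and}\qquad 1-\Big(1-\frac1m\Big)^d\le\frac dm .
\end{equation}
These sets govern integrality gaps for multicut problems \cite{SSZ}. Their edge and continuous analogues appear in parallel repetition and in the construction of tiles with small surface area \cite{AK,KORW,Raz}.

The position of the optimum within \eqref{eq:trivial} depends on which vertices are adjacent. Suppose first that a step may change all coordinates at once. Saks, Samorodnitsky and Zosin \cite{SSZ} showed that the upper bound is then nearly attained, and Bollob\'as, Kindler, Leader and O'Donnell \cite{BKLO} proved that it is exact for spines; see also \cite{AF}. For nearest-neighbour steps, \cite{BKLO} constructed spines of density $d^{\log_2(3/2)}/m$. This was lowered to $\mathrm{O}(\sqrt d/m)$ by Alon and Klartag \cite{AK}, and to $\mathrm{O}((\log d)/m)$ by Alon \cite{Alon}, who worked with even side length. Two questions remain after these works. First, to the best of our knowledge no published lower bound exceeds a constant multiple of $1/m$. Isoperimetry does not apply directly, because one deleted vertex can lie on the boundary of many components. Second, the constructions in \cite{Alon,AK} use random translates of a single body, and it is not clear how much this costs. We address both questions at the level of leading constants, for the whole scale of adjacency relations between the two extreme ones.

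\subsection*{Main contributions}
We allow a step to change up to $k$ coordinates and put $\eps=\frac km\log\frac{ed}k$. When $k/d$ and $\eps$ tend to zero, the least density of a separator is asymptotic to $\eps$. Thus the smallest nearest-neighbour separator has $(1+\mathrm{o}(1))m^{d-1}\log d$ vertices whenever $d\to\infty$ and $m/\log d\to\infty$. For spines we prove the same asymptotic lower bound, together with a version valid for all $m$, $d$ and $k$, and we give a construction of density $(3/2+\mathrm{o}(1))\eps$. We also show that the best single body has expansion $(2+\mathrm{o}(1))\eps$, so the density of our spines is smaller than the expansion of any body.

The lower bounds rest on a pruning lemma for abelian Cayley graphs. It shows that, after discarding a few vertices, the total boundary of all components is at most twice the number of deleted vertices. Its proof adapts the degree count in Petridis's proof of Pl\"unnecke's inequality \cite{Pet11} from two sides to arbitrarily many components. We then use Pl\"unnecke's inequality to pass from one step to about $m/2$ steps; this use of it for lattice isoperimetry goes back to Ruzsa \cite{Ruzsa}. The upper bounds use exponential clocks, as in \cite{BNS,MPX}. For the torus we choose weights for which the most expensive comparison between two competing labels is rare. A related problem with many components, the integrity of the hypercube, was recently solved up to a constant factor in \cite{Int}; we do not use that result.

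\subsection*{Outline of the paper}
Section 2 fixes the notation and defines the three quantities under study. Section 3 states the results and applies them to integrality gaps. The theorems are proved in Section 4. For completeness, the appendix gives short proofs of two known inequalities used there.

\section{Preliminaries}

Throughout, $m\ge3$ and $1\le k\le d$ are integers, logarithms are natural, and
\[
B=\big\{v\in\{-1,0,1\}^d:\ v\text{ has at most }k\text{ non-zero coordinates}\big\}.
\]
For subsets of an abelian group we write $X+Y=\{x+y:x\in X,\,y\in Y\}$, and $rB$ is the sum of $r$ copies of $B$. In particular, $rB$ contains every integer vector that has at most $k$ non-zero coordinates, all of absolute value at most $r$. The image of $B$ in a quotient of $\Z^d$ is again denoted by $B$. Two distinct vertices of a grid or a torus are \textit{adjacent} if their difference lies in $B$. The \textit{density} of a set of vertices is its size divided by the total number of vertices.

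A subset of $\{0,\ldots,m-1\}^d$ is a \textit{separator} if, for every $i$, it meets every path from the face $\{x_i=0\}$ to the face $\{x_i=m-1\}$. Let $\sg=\sg(m,d,k)$ be the least density of a separator.

A closed walk in $\Z_m^d$ \textit{winds} if its steps, regarded as elements of $B\subseteq\Z^d$, have a non-zero sum. Some coordinate then takes all $m$ values along the walk. A \textit{spine} is a set that meets every winding closed walk, or equivalently every winding cycle. Let $\st=\st(m,d,k)$ be the least density of a spine.

A \textit{body} is a non-empty finite subset of $\Z^d$ whose points are distinct modulo $m$. We put
\[
\sh=\sh(m,d,k)=\inf\Big\{\frac{|X+B|-|X|}{|X|}:\ X\text{ is a body}\Big\}.
\]
Finally, we set
\begin{equation}\label{eq:par}
\lambda=\log\frac{ed}{k},\qquad \eps=\frac{k\lambda}{m},\qquad
\kappa=\Bigg(\sum_{j=0}^k\binom dj\Bigg)^{1/\lceil m/2\rceil}.
\end{equation}
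Asymptotic statements refer to an arbitrary sequence of triples $(m,d,k)$ along which
\begin{equation}\label{eq:regime}
\lambda\to\infty,\qquad \eps\to0 .
\end{equation}
This forces $m\to\infty$. Since $\binom dk\ge(d/k)^k$, under \eqref{eq:regime} we have
\begin{equation}\label{eq:kappa}
\kappa-1\ \ge\ \log\kappa\ \ge\ \frac{k(\lambda-1)}{\lceil m/2\rceil}=(2-\mathrm{o}(1))\eps .
\end{equation}

\section{Separators and spines of least density}

\subsection{Asymptotics for $\sg$, $\st$ and $\sh$}

We begin with the grid, for which the answer is asymptotically exact.

\begin{theorem}\label{thm:grid}
Under \eqref{eq:regime}, $\sg=(1+\mathrm{o}(1))\eps$.
\end{theorem}

For the torus, the lower bound holds without any asymptotic assumption.

\begin{theorem}\label{thm:lower}
For all $m\ge3$ and $1\le k\le d$,
\[
\st\ge\frac{\kappa-1}{3\kappa-1}.
\]
In particular, $\st\ge(1-\mathrm{o}(1))\eps$ under \eqref{eq:regime}.
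\end{theorem}

The next result shows that this bound is within a factor $3/2$ of the truth.

\begin{theorem}\label{thm:upper}
Under \eqref{eq:regime}, $\st\le(3/2+\mathrm{o}(1))\eps$.
\end{theorem}

The method of random translates in \cite{Alon,AK} bounds the density of a spine by the relative boundary of one set. When that set is a body and its boundary is counted in $\Z^d$, the best bound obtainable in this way is given by the following theorem.

\begin{theorem}\label{thm:body}
Under \eqref{eq:regime}, $\sh=(2+\mathrm{o}(1))\eps$.
\end{theorem}

\begin{remark}
We comment on the scope of these results.
\begin{enumerate}
\item For $k=1$, condition \eqref{eq:regime} says that $d\to\infty$ and $m/\log d\to\infty$. The smallest spine then has between $(1-\mathrm{o}(1))m^{d-1}\log d$ and $(3/2+\mathrm{o}(1))m^{d-1}\log d$ vertices. The side length may be much smaller than the dimension.
\item We do not know whether $\st/\eps$ converges. Theorem \ref{thm:lower} uses the expansion of one component at a time, and Theorem \ref{thm:body} shows that our estimate of this expansion is asymptotically sharp. A larger constant would have to come from the way in which different components fit together.
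\item Outside the regime \eqref{eq:regime}, we determine $\st$ only up to an absolute constant factor; see Corollary \ref{cor:gap}.
\end{enumerate}
\end{remark}

\subsection{An application to integrality gaps}

A \textit{fractional separator} assigns non-negative weights to the vertices so that every path between opposite faces has weight at least one. A \textit{fractional spine} does the same for winding cycles. The density of a weighting is its average weight. The \textit{integrality gap} is the ratio of the least density of a separator, or spine, to its fractional counterpart.

\begin{proposition}\label{prop:frac}
The least density of a fractional separator, and that of a fractional spine, equals $1/m$.
\end{proposition}
\begin{proof}
Every path between opposite faces, and every winding cycle, has at least $m$ vertices. Hence the constant weight $1/m$ is feasible. Conversely, the $m^{d-1}$ lines in the first direction are disjoint, and each must have weight at least one.
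\end{proof}

\begin{corollary}\label{cor:gap}
Under \eqref{eq:regime}, the integrality gap for separators is $(1+\mathrm{o}(1))\,k\log(ed/k)$. For all $m\ge3$ and $1\le k\le d$, the integrality gap for spines lies between two absolute constant multiples of $\min\{m,\,k\log(ed/k)\}$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:grid} and Proposition \ref{prop:frac}. For the second we must compare $\st$ with $\min\{1,\eps\}$. We have
\[
\sum_{j\le k}\binom dj\ge\max\{2^k,(d/k)^k\}\ge e^{k\lambda/3}.
\]
Thus $\kappa\ge1+\eps/3$, and Theorem \ref{thm:lower} gives $\st\ge\min\{1,\eps\}/9$. Suppose that $\st/\min\{1,\eps\}\to\infty$ along some sequence. Since $\st\le1$, we get $\eps\to0$. Since $\st\le d/m=\eps e^{\lambda-1}/\lambda$, we also get $\lambda\to\infty$. This contradicts Theorem \ref{thm:upper}.
\end{proof}

\section{Proofs}

We first establish the pruning lemma, a growth estimate for bodies and a rounding lemma. The grid is treated next, and the torus last.

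\subsection{Pruning, growth and rounding estimates}

The first lemma removes the difficulty caused by deleted vertices that border many components. In it, $B$ may be any symmetric set containing zero.

\begin{lemma}\label{lem:prune}
Let $G$ be a finite abelian group and let $0\in B=-B\subseteq G$. Suppose that $A_1,\ldots,A_n\subseteq G$ satisfy $(A_i+B)\cap A_j=\emptyset$ for $i\ne j$, and put $S=G\setminus\bigcup_jA_j$. Then there are sets $X_j\subseteq A_j$ such that
\begin{equation}\label{eq:prune}
\sum_j|X_j|\ge|G|-3|S|,\qquad \sum_j\big(|X_j+B|-|X_j|\big)\le2|S| .
\end{equation}
\end{lemma}
\begin{proof}
Let $A=\bigcup_jA_j$. For $X\subseteq A$ and $s\in S$, write $X_j=X\cap A_j$ and
\[
n_j(s)=|X_j\cap(s+B)|,\qquad n(s)=\sum_jn_j(s),\qquad q(s)=\#\{j:n_j(s)>0\}.
\]
Define
\[
\Psi(X)=|A\setminus X|+\sum_{s\in S}\min\{q(s),2\}.
\]
Among the minimisers of $\Psi$, choose $X$ of least size. We claim that the set $T=\{s\in S:q(s)\ge2\}$ is empty. Assume that it is not, and put $D(x)=|T\cap(x+B)|$ for $x\in X$.

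We first show that
\begin{equation}\label{eq:square}
D(x)\ge n(s)-n_j(s)\qquad\text{whenever } s\in T \text{ and } x\in X_j\cap(s+B).
\end{equation}
Write $x=s+u$ with $u\in B$. There are $n(s)-n_j(s)$ elements $v\in B$ such that $s+v\in X_i$ for some $i\ne j$. For each of them, the point $x+v=(s+v)+u$ lies in both $X_j+B$ and $X_i+B$. It therefore belongs to none of the sets $A_l$, and so it lies in $T$. Distinct $v$ give distinct points, which proves \eqref{eq:square}.

Let $H=\max_{x\in X}D(x)\ge1$. For $1\le h\le H$, the set $Y_h=\{x\in X:D(x)\ge h\}$ is non-empty. For $s\in T$, let $a(s)\ge b(s)\ge1$ be the two largest terms of the sequence $(n_j(s))_j$. We use \eqref{eq:square} in two ways.
\begin{itemize}
\item If $h\le n(s)-a(s)$, then all neighbours of $s$ in $X$ lie in $Y_h$.
\item If $h\le n(s)-b(s)$, then all neighbours of $s$ in $X$ lie in $Y_h$, except possibly those in one set $X_j$ with $n_j(s)=a(s)$.
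\end{itemize}
Removing points from $X$ never increases $q$. Hence
\[
\Psi(X\setminus Y_h)-\Psi(X)\le|Y_h|-\sum_{s\in T}\big(\mathbf 1_{\{h\le n(s)-a(s)\}}+\mathbf 1_{\{h\le n(s)-b(s)\}}\big).
\]
By \eqref{eq:square} we have $n(s)-b(s)\le H$. Since $B$ is symmetric,
\[
\sum_{h=1}^H|Y_h|=\sum_{x\in X}D(x)=\sum_{s\in T}n(s).
\]
Summing over $h$ therefore gives
\[
\sum_{h=1}^H\big(\Psi(X\setminus Y_h)-\Psi(X)\big)\le\sum_{s\in T}\big(a(s)+b(s)-n(s)\big)\le0 .
\]
So some $X\setminus Y_h$ is a smaller minimiser. This contradiction proves that $T=\emptyset$.

Since $X_j+B\subseteq A_j\cup S$ and $q\le1$ on $S$, we now have
\[
\sum_j\big(|X_j+B|-|X_j|\big)\le|A\setminus X|+\sum_{s\in S}q(s)=\Psi(X)\le\Psi(A)\le2|S|.
\]
The same chain gives $|A\setminus X|\le2|S|$, that is, $|X|\ge|G|-3|S|$.
\end{proof}

We need two known inequalities, whose proofs are recalled in the appendix. The first is a large-subset form of Pl\"unnecke's inequality \cite{Plu,Ruzsa,Pet12}.

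\begin{lemma}\label{lem:plu}
Let $X$ and $B\ni0$ be finite subsets of an abelian group, and let $K>1$. There is $X'\subseteq X$ such that
\[
|X\setminus X'|\le\frac{|X+B|-|X|}{K-1}
\qquad\text{and}\qquad |X'+rB|\le K^r|X'|\quad\text{for all }r\ge1 .
\]
\end{lemma}

The second is the reverse Sauer inequality \cite{BR}. A \textit{subcube with directions} $I\subseteq\{1,\ldots,d\}$ is a subset of $\{0,1\}^d$ obtained by fixing the coordinates outside $I$.

\begin{lemma}\label{lem:sauer}
For $Y\subseteq\{0,1\}^d$, there are at most $|Y|$ sets $I$ such that $Y$ contains a subcube with directions $I$.
\end{lemma}

Together they show that every body expands.

\begin{lemma}\label{lem:growth}
Let $X$ be a finite subset of $\Z^d$ or of $\Z_{2m}^d$ whose points are distinct modulo $m$. Then $|X+B|\ge\kappa|X|$.
\end{lemma}
\begin{proof}
Reduction modulo $2m$ preserves $|X|$ and does not increase $|X+B|$. We may therefore work in $G=\Z_{2m}^d$. Suppose that $|X+B|<K|X|$ for some $K\in(1,\kappa)$. The set $X'$ of Lemma \ref{lem:plu} is then non-empty.

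Put $r=\lceil m/2\rceil$. For $x\in X'$ and $|I|\le k$, the set
\[
Q(x,I)=\Big\{x+\sum_{i\in I}\eta_ie_i:\ \eta_i\in\{r,\,r-m\}\Big\}
\]
is contained in $X'+rB$; here $e_1,\ldots,e_d$ are the unit vectors. Each coset of the subgroup $mG$ is a copy of $\{0,1\}^d$, and $Q(x,I)$ is a subcube with directions $I$ in one of these cosets. For fixed $I$, different points $x$ give different cosets, because they are distinct modulo $m$. Applying Lemma \ref{lem:sauer} in every coset and summing, we get
\[
|X'+rB|\ge|X'|\sum_{j\le k}\binom dj=\kappa^r|X'| .
\]
This contradicts $|X'+rB|\le K^r|X'|$.
\end{proof}

Our last tool converts a slowly varying distribution of labels into a set of deleted vertices.

\begin{lemma}\label{lem:clock}
Let $V$ be the vertex set of a finite graph and let $\mathcal Y$ be a finite set of labels. For each $y\in\mathcal Y$, let $F_y\subseteq V$ and $p_y:V\to(0,1]$ be given, with $\sum_yp_y(x)=1$ for all $x$. Put
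\[
\Delta_x(y,z)=\max_{x'}\log\frac{p_z(x')\,p_y(x)}{p_y(x')\,p_z(x)},
\]
where $x'$ ranges over $x$ and its neighbours. Then there is $S\subseteq V$ such that every component of $V\setminus S$ is disjoint from some $F_y$, and
\[
|S|\le\sum_{x\in V}\Bigg(\frac12\sum_{y\ne z}p_y(x)p_z(x)\big(e^{\Delta_x(y,z)}-1\big)+\sum_yp_y(x)\mathbf 1_{\{x\in F_y\}}\Bigg).
\]
\end{lemma}
\begin{proof}
Let $(E_y)$ be independent standard exponential variables, and let $c(x)$ be the label that minimises $E_y/p_y(x)$. Then $\mathbb P(c(x)=y)=p_y(x)$. Independently, order the labels uniformly at random. Put $x$ in $S$ if $x\in F_{c(x)}$, or if some neighbour of $x$ has a label that precedes $c(x)$. Adjacent vertices outside $S$ have the same label. Hence a component with label $y$ is disjoint from $F_y$.

Fix $x$ and $y\ne z$, and write $T_w=E_w/p_w(x)$ and $\Delta=\Delta_x(y,z)$. If $c(x)=y$ and a neighbour of $x$ has label $z$, then $T_y=\min_wT_w$ and $T_z\le e^{\Delta}T_y$. Conditioning on $T_y=t$ and using the lack of memory of $T_z$, we find that this event has probability at most
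\[
\int_0^\infty p_y(x)e^{-t}\,p_z(x)(e^{\Delta}-1)\,t\,\mathrm dt=p_y(x)p_z(x)(e^{\Delta}-1).
\]
The label $z$ precedes $y$ with probability $1/2$. So the stated bound holds for $\mathbb E|S|$, and hence for some outcome.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grid}}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
We proceed in three steps.

\textbf{Step 1: The upper bound.}
Let $\beta=2\lambda/(m-1)$. For $0\le t\le m-1$, put $w_0(t)=e^{\beta(t-(m-1)/2)}$ and $w_1(t)=1$. For $y\in\{0,1\}^d$, define
\[
p_y(x)=\prod_{i=1}^d\frac{w_{y_i}(x_i)}{w_0(x_i)+w_1(x_i)},\qquad
F_y=\{x:\ x_i=(m-1)y_i\text{ for some }i\}.
\]
A component that avoids some $F_y$ misses one face from each opposite pair. Thus Lemma \ref{lem:clock} produces a separator.

A unit change of one coordinate changes $\log(p_z/p_y)$ by at most $\beta$, so $\Delta_x(y,z)\le k\beta$. Moreover, $w_0/(w_0+w_1)\le e^{-\lambda}$ at $t=0$, and $w_1/(w_0+w_1)\le e^{-\lambda}$ at $t=m-1$. Averaging over $x$ gives
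\[
\sg\le\frac12\big(e^{k\beta}-1\big)+\frac{2d}{m}e^{-\lambda}
=(1+\mathrm o(1))\eps+\frac{2\eps}{e\lambda}=(1+\mathrm o(1))\eps .
\]

\textbf{Step 2: Unfolding and pruning.}
Take a separator of density $\sg$. By Step 1, $\sg\to0$. Let $G=\Z_{2m}^d$, and apply the folding map
\[
\pi(t)=\min\{t,\,2m-1-t\},\qquad 0\le t\le 2m-1,
\]
in each coordinate. The resulting map from $G$ to the grid preserves densities, and it sends adjacent vertices to adjacent or equal ones. Let $A_j$ be the preimages of the components left by the separator. They satisfy the hypothesis of Lemma \ref{lem:prune} with $|S|=\sg|G|$. Let $X_j\subseteq A_j$ be the sets given by that lemma.

For every $i$, the $i$th coordinate of $A_j$ avoids either $\{-1,0\}$ or $\{m-1,m\}$. Translate $A_j$ by $m$ in the coordinates where only the second alternative holds. This identifies $A_j$ with a subset of
\[
R=\{1,\ldots,2m-2\}^d\subseteq\Z^d .
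\]
Since $R+B\subseteq\{0,\ldots,2m-1\}^d$, the size of $X_j+B$ is the same in $G$ and in $\Z^d$. Put
\[
\delta=\frac1\lambda,\qquad K=1+(1+\delta)\frac{2\sg}{1-3\sg},
\]
and apply Lemma \ref{lem:plu} to each $X_j$ in $\Z^d$. By \eqref{eq:prune}, the resulting sets $X_j'$ eventually satisfy
\begin{equation}\label{eq:large}
\sum_j|X_j'|\ge\Big(1-3\sg-\frac{2\sg}{K-1}\Big)|G|=(1-3\sg)\frac{\delta}{1+\delta}|G|\ge\frac\delta4|G| .
\end{equation}

\textbf{Step 3: Counting the exits from $R$.}
Let $r=\lceil(1+\delta)m/2\rceil$. Call the $i$th coordinate of $x\in G$ \textit{central} if $m-1-r\le\pi(x_i)\le r$, and let $N(x)$ be the number of central coordinates. Since $\pi(t+m)=m-1-\pi(t)$, the translations of Step 2 do not affect centrality.

For uniform $x\in G$, the variable $N(x)$ is binomial with mean at least $\delta d$. By Chebyshev's inequality and $d\ge e^{\lambda-1}$,
\[
\mathbb P\big(N(x)<\delta d/2\big)\le\frac4{\delta d}\le4\lambda e^{1-\lambda}=\mathrm o(\delta).
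\]
In view of \eqref{eq:large}, eventually at least half of the points of $\bigcup_jX_j'$ have $N(x)\ge\delta d/2$. Also $\delta d/2\ge k$ eventually.

Now let $x\in X_j'\subseteq R$, and let $I$ be a set of $k$ central coordinates of $x$. For each $i\in I$ we have $x_i-r\le0$ or $x_i+r\ge2m-1$. Move each of these coordinates by $\pm r$ so that it leaves $\{1,\ldots,2m-2\}$. The resulting point lies in $X_j'+rB$. It determines $I$ and the signs, and hence also $x$. Therefore
\[
K^r\sum_j|X_j'|\ \ge\ \sum_j|X_j'+rB|\ \ge\ \sum_j\sum_{x\in X_j'}\binom{N(x)}k\ \ge\ \frac12\Big(\frac{\delta d}{2k}\Big)^k\sum_j|X_j'| .
\]
Taking logarithms,
\[
r\log K\ge k\big(\lambda-1-\log(2\lambda)\big)-\log2=(1-\mathrm o(1))k\lambda .
\]
Since $r=(1/2+\mathrm o(1))m$ and $\log K\le(2+\mathrm o(1))\sg$, we conclude that $\sg\ge(1-\mathrm o(1))\eps$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:lower}--\ref{thm:body}}

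\begin{proof}[Proof of Theorem \ref{thm:lower}]
Lift a spine of density $\st$ to a set $S\subseteq G=\Z_{2m}^d$, and let $A_j$ be the components of $G\setminus S$. The points of each $A_j$ are distinct modulo $m$. Indeed, a path in $A_j$ between two different points that are congruent modulo $m$ would project to a winding closed walk that avoids the spine.

Let $X_j\subseteq A_j$ be given by Lemma \ref{lem:prune}. By Lemma \ref{lem:growth} and \eqref{eq:prune},
\[
(\kappa-1)(1-3\st)|G|\le(\kappa-1)\sum_j|X_j|\le\sum_j\big(|X_j+B|-|X_j|\big)\le2\st|G| .
\]
This rearranges to the stated bound. That bound is increasing in $\kappa$, so the asymptotic statement follows from \eqref{eq:kappa}.
\end{proof}

On a cycle we use three symbols in each coordinate. A unit step can then change the logarithm of a ratio of weights by $2\beta$ rather than $\beta$. The weights are arranged so that this is possible only for an unlikely pair of symbols.

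\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\ell=\lfloor m/3\rfloor$, and let $t_a=\lfloor am/3\rfloor$ for $a=0,1,2$. These three sites cut the cycle $\Z_m$ into closed arcs of length $\ell$ or $\ell+1$. With $\mathrm{dist}$ denoting distance on the cycle, put
\[
\beta=\frac{\lambda+\log\lambda}{\ell-1},\qquad
w_a(t)=\exp\big(-\beta\,(\ell-\mathrm{dist}(t,t_a))_+\big).
\]
Then $k\beta=(3+\mathrm o(1))\eps$ and $d\,e^{-\beta(\ell-1)}=k/(e\lambda)$. A unit step changes each $\log w_a$ by at most $\beta$. On the arc with endpoints $t_a$ and $t_b$, the third weight equals one and
\begin{equation}\label{eq:pair}
w_a(t)\,w_b(t)\le e^{-\beta(\ell-1)} .
\end{equation}
In particular $w_0+w_1+w_2\ge1$ everywhere. For $y\in\{0,1,2\}^d$, define
\[
p_y(x)=\prod_{i=1}^d\frac{w_{y_i}(x_i)}{(w_0+w_1+w_2)(x_i)},\qquad
F_y=\{x:\ x_i=t_{y_i}\text{ for some }i\}.
\]
A component that avoids some $F_y$ misses a value in every coordinate. So Lemma \ref{lem:clock} produces a spine.

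Given $x$, $y$ and $z$, call $i$ \textit{opposed} if $t_{y_i}$ and $t_{z_i}$ are the two endpoints of an arc containing $x_i$. Let $J=J(x,y,z)$ be the number of opposed coordinates. A unit change of $x_i$ changes $\log(p_z/p_y)$ by at most $2\beta$ if $i$ is opposed. Otherwise the change is at most $\beta$, because then either $y_i=z_i$ or one of the two weights is constant along the step. Hence $\Delta_x(y,z)\le k\beta+\beta\min\{k,J\}$, and the mean value theorem gives
\[
e^{\Delta_x(y,z)}-1\le e^{k\beta}-1+e^{2k\beta}\beta J .
\]
Each $x_i$ lies in at most two arcs, and each arc has two ordered pairs of endpoints. Thus, by \eqref{eq:pair},
\[
\sum_{y,z}p_y(x)p_z(x)\,J(x,y,z)\le4d\,e^{-\beta(\ell-1)}=\frac{4k}{e\lambda}.
\]
Finally, $w_a(t_a)=e^{-\beta\ell}$. Lemma \ref{lem:clock} now yields
\[
\st\le\frac12\big(e^{k\beta}-1\big)+e^{2k\beta}\,\frac{2k\beta}{e\lambda}+\frac{3d}m\,e^{-\beta\ell}.
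\]
The first term is $(3/2+\mathrm o(1))\eps$, and the other two are $\mathrm O(\eps/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:body}]
The lower bound follows from Lemma \ref{lem:growth} and \eqref{eq:kappa}. For the upper bound, let $n=\lfloor(m-1)/2\rfloor$ and $\beta=(\lambda+\log\lambda)/n$, so that $k\beta=(2+\mathrm o(1))\eps$. On $\Z^d$ define
\[
f(x)=e^{-\beta\|x\|_1}\mathbf 1_{\{\|x\|_\infty\le n\}},\qquad f^*(x)=\max_{v\in B}f(x+v).
\]
Then $f^*(x)\le e^{k\beta}e^{-\beta\|x\|_1}\mathbf 1_{\{\|x\|_\infty\le n+1\}}$. Put $Z=\sum_{|t|\le n}e^{-\beta|t|}$. We have $Z\ge(1-e^{-\beta n})/\beta$ and $d\,e^{-\beta n}=k/(e\lambda)$, whence
\[
\frac{\sum_xf^*(x)}{\sum_xf(x)}\le e^{k\beta}\Big(1+\frac{2e^{-\beta n}}{Z}\Big)^d
\le\exp\big(k\beta+\mathrm O(k\beta/\lambda)\big)=1+(2+\mathrm o(1))\eps .
\]
For $0<u<1$, the level set $X_u=\{f>u\}$ is a body, and $\{f^*>u\}=X_u+B$. The ratio above therefore equals $\int_0^1|X_u+B|\,\mathrm du\big/\int_0^1|X_u|\,\mathrm du$. So some $X_u$ satisfies $|X_u+B|\le\big(1+(2+\mathrm o(1))\eps\big)|X_u|$.
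\end{proof}

\appendix
\section{Proofs of the two auxiliary inequalities}

The first argument is that of Petridis \cite{Pet12}, written in terms of a submodular function.

\begin{proof}[Proof of Lemma \ref{lem:plu}]
For finite $Y$, put $\Theta(Y)=|Y+B|-K|Y|$, and let $X'$ minimise $\Theta$ over the subsets of $X$. Then
\[
(1-K)|X'|\le\Theta(X')\le\Theta(X)=|X+B|-|X|+(1-K)|X|,
\]
which is the first assertion.

The function $\Theta$ is translation invariant and satisfies $\Theta(U\cup W)+\Theta(U\cap W)\le\Theta(U)+\Theta(W)$. Take $W=X'+c$. Since $U\cap W$ is a translate of a subset of $X$, we have $\Theta(U\cap W)\ge\Theta(W)$. Hence $\Theta(U\cup W)\le\Theta(U)$. Starting from $U=\emptyset$ and adding one translate at a time, we get $\Theta(X'+C)\le0$ for every finite $C$. The choice $C=(r-1)B$, with $0B=\{0\}$, gives $|X'+rB|\le K|X'+(r-1)B|$. Induction on $r$ completes the proof.
\end{proof}

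\begin{proof}[Proof of Lemma \ref{lem:sauer}]
We use induction on $d$, the case $d=0$ being clear. Let $Y_0,Y_1\subseteq\{0,1\}^{d-1}$ be the two sections of $Y$ in the last coordinate. Suppose that $Y$ contains a subcube with directions $I$. If $d\notin I$, then so does $Y_0\cup Y_1$. If $d\in I$, then $Y_0\cap Y_1$ contains a subcube with directions $I\setminus\{d\}$. The number of such $I$ is therefore at most $|Y_0\cup Y_1|+|Y_0\cap Y_1|=|Y|$.
\end{proof}

\end{document}
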